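\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\length}{length}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tors}{\mathrm{tors}}

\begin{document}
\title[On foci and fixed tangent spaces]{On foci and fixed tangent spaces of varieties covered by lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14N20; Secondary 14N05, 53A20}
\keywords{Focal scheme, characteristic map, ruled variety, Gauss map}

\begin{abstract}
We give a short proof of the theorem of Mezzetti and Tommasi which relates the number of foci on a general line of a family to the dimension of the space tangent along that line to the variety swept out. Both numbers are read off from the torsion of the cokernel of the characteristic map.
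\end{abstract}
\maketitle

\section*{Introduction}

The study of varieties swept out by linear spaces by means of their foci goes back to C.~Segre \cite{S}, and was put in the language of sheaves by Ciliberto and Sernesi \cite{CS}. For a family of lines, Mezzetti and Tommasi showed that the number of foci on a general line measures how much of the tangent space stays fixed as the point of contact moves along it. The purpose of this note is to give a simpler proof of their result \cite[Theorem 0.1]{MT}.

If $r$ is a line of a family sweeping out a variety $X$, we write $F_r$ for the focal scheme on $r$. We write $\Pi_r$ for the \emph{fixed tangent space} along $r$, the largest linear space tangent to $X$ at all points of $r$ (see Definition \ref{def}).

\begin{thm}[Mezzetti--Tommasi]\label{lines}
Let $B\subset\GG(1,N)$ be an $n$-dimensional family of lines, $n\leq N-2$, sweeping out a variety $X$ of dimension $n+1$. Then, for general $r\in B$,
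$$\dim\Pi_r=\length F_r+1.$$
Thus, for every $k$ with $0\leq k\leq n$, these conditions are equivalent:\\
(i) the focal scheme on a general line of $B$ has length $k$;\\
(ii) the fixed tangent space to $X$ along a general line of $B$ is a $\PP^{k+1}$.
\end{thm}

The formula also shows that \emph{some} $\PP^{k+1}$ is tangent to $X$ along $r$ exactly when $F_r$ has length \emph{at least} $k$.

The proof in \cite[\S3]{MT} first projects $X$ onto a hypersurface, and then treats the two implications separately. One is a count of linear conditions. The other requires successive eliminations among the relations between the maximal minors of the characteristic matrix, followed by an iterative search for a common factor. For threefolds in $\PP^4$, an argument with resultants is given in \cite[Proposition 3.2]{M}.

Here both implications come at once, in any codimension, from the cokernel $\cQ$ of the characteristic map twisted by $\cO_r(-1)$. The sections of $\cQ$ are the constant vectors normal to $r$, and such a vector is tangent to $X$ along $r$ precisely when it is a torsion section. On the other hand, the torsion of $\cQ$ has the same length as $F_r$. Apart from generic smoothness, we use only the vanishing of the cohomology of $\cO_{\PP^1}(-1)$ and the diagonalization of a matrix over a discrete valuation ring. The cohomology can even be replaced by division with remainder (Remark \ref{division}).

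The companion result \cite[Theorem 0.2]{MT}, which is attributed there to Akivis and Goldberg, takes a few lines in the same setting.

\begin{thm}\label{spaces}
Let $B\subset\GG(m,N)$ be an $n$-dimensional family of $m$-spaces sweeping out a variety $X$ of dimension $n+m<N$. These conditions are equivalent:\\
(i) the Gauss map of $X$ is constant on a general $\Lambda\in B$;\\
(ii) the focal scheme on a general $\Lambda\in B$ is a hypersurface of degree $n$.\\
If they hold, then for every non-singular point $\Lambda$ of $B$ the focal scheme is either such a hypersurface or the whole of $\Lambda$.
\end{thm}

The tools are classical, and only their application to Theorem \ref{lines} is offered as new. The description of the characteristic map by evaluation of homomorphisms is that of \cite[\S1]{MT}; we derive it again below. On a line this map is a pencil of matrices, so Theorem \ref{lines} could also be deduced from Kronecker's classification of singular pencils \cite[Ch.~XII]{G}, with $k$ the size of the regular part. A normal form of this kind is applied to families of lines on hypersurfaces by Landsberg and Tommasi \cite[\S3]{LT}. We do not need that classification. We do borrow the familiar idea of passing from a pencil to a sheaf on $\PP^1$ (compare \cite{B}).

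Section \ref{s:foci} contains the definitions and the computation of the tangent spaces to $X$. Theorem \ref{lines} is proved in Section \ref{s:lines}, and Theorem \ref{spaces} in Section \ref{s:spaces}.

\section*{Notation}

The ground field $\mathbb K$ is algebraically closed of characteristic $0$, and varieties are reduced and irreducible. We set $\PP^N=\PP(V)$, and $\GG(m,N)$ is the Grassmannian of its $m$-spaces, $m\geq1$. The non-singular locus of a variety $B$ is $B_{ns}$, and the affine cone over $Y\subset\PP^N$ is $\hat Y\subset V$. At any point $p=[v]$ of $X\subset\PP^N$, the embedded tangent space $\TT_pX$ is given by
$$\hat\TT_pX=T_v\hat X=\{z\in V : d_vG(z)=0\text{ for all $G$ in the ideal of $X$}\}.$$

\section{Foci and tangent spaces}\label{s:foci}

Let $B\subset\GG(m,N)$ be a variety of dimension $n$ whose spaces sweep out a variety $X$ of dimension $n+m<N$. Let $\cI\subset B_{ns}\times\PP^N$ be the incidence correspondence, and fix $\Lambda\in B_{ns}$. The normal bundle of $\cI$ restricts on $\{\Lambda\}\times\Lambda$ to $\cN_{\Lambda|\PP^N}$. Sending $\eta\in T_\Lambda B$ to the normal class of $(\eta,0)$ defines the \emph{characteristic map}
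$$\chi:\ T_\Lambda B\otimes\cO_\Lambda\longrightarrow\cN_{\Lambda|\PP^N}.$$

\begin{Def}\label{def}
The \emph{focal scheme} $F_\Lambda\subset\Lambda$ is the subscheme defined by the $n\times n$ minors of $\chi$. The \emph{fixed tangent space} to $X$ along $\Lambda$ is $\Pi_\Lambda=\bigcap_{p\in\Lambda}\TT_pX$.
\end{Def}

To write $\chi$ down, choose a splitting $V=\hat\Lambda\oplus W$. The standard chart of the Grassmannian centred at $\Lambda$ consists of the graphs of the maps $b\in\Hom(\hat\Lambda,W)$, so $T_\Lambda B\subset\Hom(\hat\Lambda,W)$. Over this chart $\cI$ is the set of pairs $(b,[v+w])$ with $b(v)-w=0$. These equations identify $\cN_{\Lambda|\PP^N}$ with $W\otimes\cO_\Lambda(1)$, and their derivative in the direction $(\eta,0)$ is $\eta(v)$. Hence $\chi$ is the matrix of linear forms whose value at $v\in\hat\Lambda$ is
$$\chi_v:\ T_\Lambda B\longrightarrow W,\qquad \eta\longmapsto\eta(v).$$

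\begin{lem}\label{tangent}
A general $\Lambda\in B$ has a dense open subset $U$ such that, for all $p=[v]\in U$, the map $\chi_v$ is injective and $\hat\TT_pX=\hat\Lambda\oplus\im\chi_v$. Moreover,
$$\hat\Pi_\Lambda=\hat\Lambda\oplus W_0,\qquad\text{where}\quad W_0=\bigcap_{[v]\in U}\im\chi_v.$$
\end{lem}

\begin{proof}
The pairs $(\Lambda,v)$ with $\Lambda\in B_{ns}$ and $0\neq v\in\hat\Lambda$ form a non-singular variety of dimension $n+m+1$. Its projection $f$ to $\hat X$ is dominant, and $\hat X$ has the same dimension. By generic smoothness \cite[III, 10.4 and 10.5]{H}, on a dense open set $\Omega$ of pairs $df$ is an isomorphism onto the tangent space of $\hat X$. For general $\Lambda$, the set $U=\{[v]:(\Lambda,v)\in\Omega\}$ is open and dense in $\Lambda$.

In the chart above $f(b,v)=v+b(v)$, so
$$d_{(0,v)}f(\eta,u)=u+\chi_v(\eta)\qquad(\eta\in T_\Lambda B,\ u\in\hat\Lambda).$$
This gives the first assertion. For fixed $z\in V$ the conditions $d_vG(z)=0$ are closed in $v$. Therefore $\Pi_\Lambda=\bigcap_{p\in U}\TT_pX$, which gives the second.
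\end{proof}

By the same closedness, $\Pi_\Lambda$ does not change if we intersect only the tangent spaces at those points of the general $\Lambda$ where $X$ is non-singular.

\section{Varieties swept out by lines}\label{s:lines}

\begin{proof}[Proof of Theorem \ref{lines}]
Let $r\in B$ be general, and take $U$ and $W_0\subset W$ as in Lemma \ref{tangent}. We must show that $\dim W_0=\length F_r$. Since $\chi$ has rank $n$ on $U$, twisting it by $\cO_r(-1)$ gives an exact sequence
$$0\longrightarrow\cO_r(-1)^n\longrightarrow W\otimes\cO_r\longrightarrow\cQ\longrightarrow0,$$
in which $\cQ|_U$ is a vector bundle with fibre $W/\im\chi_v$ at $[v]$. Let $\cQ_\tors$ be the torsion subsheaf of $\cQ$. We compute its space of sections in two ways.

As $H^0(\cO_r(-1))=H^1(\cO_r(-1))=0$, the map $W\to H^0(\cQ)$ is an isomorphism. A vector of $W$ belongs to $W_0$ if and only if the corresponding section vanishes on $U$, that is, if and only if it is a torsion section. Hence
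\begin{equation}\label{key}
W_0\cong H^0(\cQ_\tors).
\end{equation}

Now let $p$ be any point of $r$, with local parameter $t$. Invertible row and column operations over the discrete valuation ring $\cO_{r,p}$ bring the matrix of $\chi$ to the form
$$\begin{pmatrix}\operatorname{diag}(t^{a_1},\dots,t^{a_n})\\ 0\end{pmatrix},\qquad a_i\geq0:$$
take an entry of least order, use it to clear its row and column, and repeat. These operations preserve the ideal of maximal minors and, up to isomorphism, the cokernel. So at $p$ the scheme $F_r$ has equation $t^{a_1+\dots+a_n}=0$, while the stalk of $\cQ_\tors$ is $\bigoplus_i\cO_{r,p}/(t^{a_i})$. Both have length $a_1+\dots+a_n$. Summing over the finitely many points outside $U$, we get $\dim H^0(\cQ_\tors)=\length F_r$. Together with \eqref{key}, this proves the theorem.
\end{proof}

\begin{rem}\label{division}
Cohomology served only to show that every torsion section comes from a unique vector of $W$. This can also be checked by hand. Choose a basis $v_0,v_1$ of $\hat r$ with $[v_1]\in U$, and set
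$$A=\chi_{v_0}+t\chi_{v_1}:\ (T_rB)[t]\longrightarrow W[t].$$
Then $H^0(\cQ_\tors)$ is the torsion of the $\mathbb K[t]$-module $W[t]/\im A$. Since $\chi_{v_1}$ is injective, $A$ raises degrees by one, so $\im A$ contains no non-zero constant. This is uniqueness. For existence, let $w\in W[t]$ have degree $d>0$ and satisfy $gw=Au$ with $g\in\mathbb K[t]$ monic. If $\eta$ is the leading coefficient of $u$, that of $w$ is $\chi_{v_1}(\eta)$. So $w-A(t^{d-1}\eta)$ represents the same class and has smaller degree, and by repeating this we reach a constant.
\end{rem}

\section{Varieties swept out by linear spaces}\label{s:spaces}

We return to spaces of arbitrary dimension $m$.

\begin{proof}[Proof of Theorem \ref{spaces}]
Let $\Lambda\in B$ be general. The maximal minors of $\chi$ are forms of degree $n$ on $\Lambda$, and at $[v]\in U$ they are the Pl\"ucker coordinates of $\im\chi_v\subset W$. By Lemma \ref{tangent}, the tangent space to $X$ is constant on $U$ if and only if they are all scalar multiples of one non-zero form of degree $n$. This happens if and only if the scheme $F_\Lambda$ which they define is a hypersurface of degree $n$.

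In local frames, the coefficients of the minors are regular functions of $\Lambda\in B_{ns}$. So if the minors span a space of dimension at most one for general $\Lambda$, they do so for every $\Lambda\in B_{ns}$. This is the last assertion.
\end{proof}

\begin{rem}
The proof of \eqref{key} is valid for every $m\geq1$, because $H^0$ and $H^1$ of $\cO_{\PP^m}(-1)$ vanish. With $\cQ$ the cokernel of $\chi\otimes\cO_\Lambda(-1)$, it gives
$$\dim\Pi_\Lambda=m+\dim H^0(\Lambda,\cQ_\tors)$$
for general $\Lambda\in B$. What is special to lines is that a torsion sheaf on a curve has as many independent sections as its length. For families of planes, the examples in \cite[\S4]{MT} show that the degree of the focal curve does not determine $\dim\Pi_\Lambda$.
\end{rem}

\end{document}
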